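\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{rrule}{Reduction Rule}

\newcommand{\decprob}[3]{\begin{center}\begin{minipage}{0.9\linewidth}%
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}\end{center}}
\newcommand{\DCE}{\textsc{Dynamic Cluster Editing}\xspace}
\newcommand{\DelM}{\textsc{DC Deletion (Matching Dist)}\xspace}
\newcommand{\ComM}{\textsc{DC Completion (Matching Dist)}\xspace}
\newcommand{\DelE}{\textsc{DC Deletion (Edge Dist)}\xspace}
\newcommand{\ComE}{\textsc{DC Completion (Edge Dist)}\xspace}
\newcommand{\Wone}{\textsf{W[1]}}
\newcommand{\collapse}{\mathsf{coNP}\subseteq\mathsf{NP/poly}}
\newcommand{\F}{\mathbb{F}}

\title{Dynamic Cluster Editing:\\ The Remaining Cases and Near-Linear Kernels}
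\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\DCE asks whether at most $k$ edge modifications turn a graph into a cluster graph within distance $d$ of a given one. Luo, Molter, Nichterlein, and Niedermeier studied six variants (editing, deletion, or completion, with matching-based or edge-based distance). They gave quadratic-vertex kernels for $k+d$ and left three cases open for the parameter $k$. We classify all three. Completion with edge-based distance is \Wone-hard, whereas deletion and completion with matching-based distance have randomized algorithms running in $2^k n^{O(1)}$ time. We also shrink all six kernels for $k+d$: to $4(k+d)$ vertices for the edge-based distance, and to near-linear total size for the matching-based distance. Finally, of the five cases that are tractable for a single parameter, exactly one has a polynomial kernel, unless \textsf{coNP} has nondeterministic circuits of quasi-polynomial size.
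\end{abstract}

\section{Introduction}

In \textsc{Cluster Editing} one modifies as few edges as possible to obtain a \emph{cluster graph}, that is, a graph whose connected components (its \emph{clusters}) are cliques. When the data change, the new clustering should also resemble the one already in use. Luo, Molter, Nichterlein, and Niedermeier~\cite{LMNN} formalized this requirement and determined a large part of its parameterized complexity. We treat the cases that they left open and improve their kernels.

\subparagraph{Mathematical model.}
The problem of~\cite{LMNN} reads as follows, where $\oplus$ is the symmetric difference.

\decprob{Dynamic Cluster Editing}
{A graph $G$ and a cluster graph $G_c$, both with vertex set $V$, and integers $k,d\ge 0$.}
{Does some cluster graph $G'$ on $V$ satisfy $|E(G)\oplus E(G')|\le k$ and $\operatorname{dist}(G',G_c)\le d$?}

The distance counts either the vertices that must change their cluster (matching-based) or the vertex pairs on which the graphs disagree (edge-based). One may allow all modifications, only deletions, or only insertions.

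\subparagraph{Motivation and related work.}
Luo et al.~\cite{LMNN} proved all six variants \textsf{NP}-complete. They obtained kernels with $O(k^2+d^2)$ vertices for the matching-based distance and $O(k^2+kd)$ vertices for the edge-based distance. They also classified nine of the twelve combinations of a variant with a single parameter. They asked about the other three, and about polynomial kernels for single parameters. One of the three, completion with edge-based distance, had been claimed to be fixed-parameter tractable in their conference version; the full version withdraws the claim. We know of no later progress on these questions. Static \textsc{Cluster Editing} has linear-vertex kernels~\cite{Guo,CC}, but their rules may discard all solutions that are close to $G_c$.

Our algorithms belong to the algebraic line of work on multilinear monomials begun by Koutis~\cite{Kou} and Williams~\cite{Wil} and extended by determinantal sieving~\cite{EKW1}. Plain multilinear detection is exponential in the degree of the monomial. Here the degree is unbounded, since one modification can change an optimal matching of clusters along an arbitrarily long alternating path. The closest work in this respect is that of Eiben, Koana, and Wahlstr\"om~\cite{EKW2} on delta-matroids and on problems parameterized above the matching number.

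\begin{table}[t]
\caption{Overview. Bold entries are new; the others are from~\cite{LMNN}. PK means polynomial kernel, rFPT means fixed-parameter tractable by a randomized algorithm, and $\tilde O(p)$ means $p\log^{O(1)}p$. The hypotheses for ``no PK'' are given in Theorem~\ref{thm:nopk}.}
\label{tab}
\centering\small
\begin{tabular}{lllll}
\toprule
\multicolumn{2}{l}{Problem variant} & Kernel for $k+d$ & Parameter $k$ & Parameter $d$\\
\midrule
Matching & Editing & \textbf{\boldmath size $\tilde O(k+d)$} & W[1]-h & W[1]-h\\
 & Deletion & \textbf{\boldmath size $\tilde O(k+d)$} & \textbf{rFPT, no PK} & W[1]-h\\
 & Completion & \textbf{\boldmath size $\tilde O(k+d)$} & \textbf{rFPT, no PK} & FPT, \textbf{PK}\\
\midrule
Edge & Editing & \textbf{\boldmath $4(k+d)$ vertices} & W[1]-h & W[1]-h\\
 & Deletion & \textbf{\boldmath $4(k+d)$ vertices} & FPT, \textbf{no PK} & W[1]-h\\
 & Completion & \textbf{\boldmath $4(k+d)$ vertices} & \textbf{W[1]-h} & FPT, \textbf{no PK}\\
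\bottomrule
\end{tabular}
\end{table}

\subparagraph{Our results.}
Table~\ref{tab} shows the resulting classification. Theorems~\ref{thm:w1} and~\ref{thm:fpt} deal with the three open cases, Theorem~\ref{thm:kernel} improves the six kernels for $k+d$, and Theorems~\ref{thm:nopk} and~\ref{thm:pkd} answer the kernel question for single parameters. The main algorithmic tool (Lemma~\ref{lem:coef}) computes the coefficient of $x_1\cdots x_{h+m}$ in a product of $h$ polynomials without constant terms, in time exponential only in $m$.

Two limitations should be noted. First, the algorithms of Theorem~\ref{thm:fpt} are randomized, and we do not obtain deterministic ones. Observation~\ref{obs:em} relates this to \textsc{Exact Matching}. Second, two of the four kernel lower bounds use the quasi-polynomial version of the usual hypothesis $\mathsf{coNP}\not\subseteq\mathsf{NP/poly}$.

\subparagraph{Organization of the paper.}
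Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:hard} contains the lower bounds, Section~\ref{sec:fpt} the kernels and algorithms, and Section~\ref{sec:concl} some open questions.

\section{Preliminaries and Problem Variants}\label{sec:prelim}

\subparagraph{Graph-theoretic concepts and notations.}
Let $n=|V|$; we may assume $k,d\le n^2$. We call the clusters of $G_c$ \emph{colors}, and we specify $G_c$ by coloring the vertices. The pairs in $E(G)\oplus E(G')$ are \emph{edited}, and their number is the \emph{cost} of $G'$.

\subparagraph{Distance measures for cluster graphs.}
The \emph{edge-based distance} is $d_E(G',G_c)=|E(G')\oplus E(G_c)|$. A \emph{labeling} of $G'$ gives pairwise distinct colors to some of its clusters. A vertex is \emph{correct} if its color is the label of its cluster. The \emph{matching-based distance} $d_M(G',G_c)$ is the minimum number of incorrect vertices over all labelings. A labeling is a matching between clusters and colors, so this agrees with the definition in~\cite{LMNN}. Solutions for $d_M$ are understood to come with an optimal labeling.

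\subparagraph{Problem names and definitions.}
We keep the names from~\cite{LMNN}. \textsc{DC Deletion} requires $E(G')\subseteq E(G)$, \textsc{DC Completion} requires $E(G')\supseteq E(G)$, and the distance is given in parentheses. For completion we assume, as in~\cite{LMNN}, that $G$ is a cluster graph: all missing edges inside its components must be inserted anyway.

An \emph{assignment} is a partial map $\varphi$ from the clusters of $G$ to the colors such that $C\cap\varphi(C)\neq\emptyset$ whenever $\varphi(C)$ is defined. Its \emph{value} is $\sum_C|C\cap\varphi(C)|$. Its \emph{cost} is the sum of $|C||C'|$ over all unordered pairs of distinct clusters that receive the same color.

\begin{obs}\label{obs:assign}
An instance of \ComM is a yes-instance if and only if it has an assignment of cost at most $k$ and value at least $n-d$.
\end{obs}
\begin{proof}
Given an assignment, merge the clusters that receive the same color and use this color as the label. Given a solution, assign to $C$ the label of the cluster containing $C$, provided that this label exists and meets $C$.
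\end{proof}

An assignment is \emph{perfect} if every cluster receives one of its most frequent colors. By setting $d=n-\sum_C\max_D|C\cap D|$ we can ask for a perfect assignment of cost at most $k$.

\subparagraph{Parameterized complexity.}
We follow~\cite{Book}. A \emph{kernel} of size $f$ maps, in polynomial time, an instance with parameter $p$ to an equivalent instance of the same problem with at most $f(p)$ bits. Our randomized algorithms never accept a no-instance, and they accept a yes-instance with probability at least $1/2$. All reductions and kernels are deterministic.

\section{Intractability Results}\label{sec:hard}

This section proves two theorems.

\begin{thm}\label{thm:w1}
\ComE is \Wone-hard with respect to $k$.
\end{thm}

\begin{thm}\label{thm:nopk}
Unless $\collapse$, there is no polynomial kernel for
\begin{itemize}
\item \DelM with respect to $k$, or
\item \ComM with respect to $k$.
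\end{itemize}
Unless every problem in \textsf{coNP} has nondeterministic circuits of size $2^{\log^{O(1)}N}$ on inputs of length $N$, there is no polynomial kernel for
\begin{itemize}
\item \DelE with respect to $k$, or
\item \ComE with respect to $d$.
\end{itemize}
\end{thm}

In all constructions $G$ is a cluster graph. If a construction yields $d<0$, then there is no solution and we output a fixed no-instance.

\subsection{Polynomial-Time Many-One Reductions}

In \textsc{Perfect $s$-Set Matching} we are given $qs$ elements and $M$ sets of $s$ elements each, and we ask whether $q$ of the sets cover all elements. We assume that $M\ge q$ and that every element lies in some set. Dell and Marx~\cite[Lemmas 2.1 and 3.2]{DM}, building on~\cite{FS,DvM}, show the following for every fixed $s\ge3$ and $\varepsilon>0$. If this problem reduces in polynomial time to a parameterized problem with parameter $k=O(q)$, then the latter has no kernel of size $O(k^{s-\varepsilon})$ unless $\collapse$. Since $s$ is arbitrary, the next two lemmas give the first half of Theorem~\ref{thm:nopk}. The first one adapts the reduction from \textsc{Exact Cover by 3-Sets} in~\cite{LMNN}.

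\begin{lem}
\textsc{Perfect $s$-Set Matching} reduces in polynomial time to \DelM with $k=q\binom{s+1}{2}$.
\end{lem}
\begin{proof}
There is a color for each element and a private color for each set. For each set $S$, the graph $G$ has a cluster with $s+1$ vertices: one of the private color of $S$ and one of color $e$ for each $e\in S$. Put $d=(M-q)s$, so that $M+qs$ vertices have to be correct.

($\Rightarrow$) Split the clusters of the $q$ chosen sets into single vertices, each labeled with its own color. Label every other cluster with its private color.

($\Leftarrow$) Each cluster of a solution has at most one correct vertex, so there are at least $M+qs$ clusters. Splitting a cluster of $G$ into $j+1$ parts costs at least $j(2s+1-j)/2\ge j(s+1)/2$, and the last inequality is strict unless $j\in\{0,s\}$. Hence exactly $q$ clusters are split into single vertices and the others stay intact. Moreover, each of the $M+qs$ colors contains a correct vertex. So the intact clusters carry their private colors, and the $q$ split clusters contain all element colors.
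\end{proof}

\begin{lem}
\textsc{Perfect $s$-Set Matching} reduces in polynomial time to \ComM with $k=4q\binom s2$.
\end{lem}
\begin{proof}
For each set $S$ there are colors $D_S$ and $P_{S,e}$ for $e\in S$. The clusters of $G$ are
\begin{itemize}
\item $M-q$ \emph{blockers}, each with $k+1$ vertices of every color $D_S$,
\item for each element $e$, a cluster with $k+1$ vertices of every color $P_{S,e}$ with $S\ni e$, and
\item for each $S$ and $e\in S$, a \emph{connector} with two vertices, colored $D_S$ and $P_{S,e}$.
\end{itemize}
We ask for a perfect assignment of cost at most $k$.

($\Rightarrow$) For each chosen set $S$, assign $D_S$ to its connectors and $P_{S,e}$ to the cluster of $e$ for all $e\in S$. For each other set $S$, assign $D_S$ to a blocker of its own and the colors $P_{S,e}$ to the connectors. The cost is $k$.

($\Leftarrow$) A cluster with more than $k$ vertices cannot share its assigned color. Thus exactly $q$ colors $D_S$ are not taken by blockers. If the cluster of $e$ receives $P_{S,e}$, then the corresponding connector receives $D_S$. So the sets of these $q$ colors cover all elements.
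\end{proof}

\subsection{Parameterized Reductions}

Luo et al.\ force a solution to spend its budget exactly and then argue about the terms of $k$. We build on this idea. With the sizes from the next lemma, the cost of a solution reveals how many pairs of each kind it joins or separates.

\begin{lem}\label{lem:sizes}
Given integers $t,P\ge1$, one can compute positive integers $s_1,\dots,s_t\le(P+1)^{O(t^3)}$ with the following property. Let $x_{ij}$ and $y_{ij}$, $1\le i\le j\le t$, be nonnegative integers with $\sum y_{ij}\le P$ and $\sum x_{ij}s_is_j=\sum y_{ij}s_is_j$. Then $x_{ij}=y_{ij}$ for all $i\le j$.
\end{lem}
\begin{proof}
Put $e_i=3ti^2+i$, $b_i=(P+1)^{e_i}$, $A=4Pb_t^2$, and $s_i=A+b_i$. Every product $s_is_j$ lies between $A^2$ and $A^2+3Ab_t$. Therefore
\[
A^2\sum x_{ij}\le P(A^2+3Ab_t)<(P+1)A^2,
\]
and so $\sum x_{ij}\le P$. The sums $\sum x_{ij}b_ib_j$ and $\sum y_{ij}b_ib_j$ are congruent modulo $A$ and smaller than $A$, hence equal. The exponent $e_i+e_j$ determines $i+j$ and $i^2+j^2$, and thus the pair $i\le j$. So the $x_{ij}$ and the $y_{ij}$ are the digits of the same number in base $P+1$.
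\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
We reduce from \textsc{Multicolored Clique}: given a graph $H$ whose vertices are partitioned into independent sets $V_1,\dots,V_\ell$, with $\ell\ge3$, is there a clique of size $\ell$? This is \Wone-hard with respect to $\ell$~\cite{Book}.

We use $t=\binom\ell2+1$ \emph{types}: a hub type and one type for each pair $\{i,j\}$ of classes. Take the numbers $s_\tau$ from Lemma~\ref{lem:sizes} with $P=\binom t2$, and put
\[
K=\sum_{\sigma<\tau}s_\sigma s_\tau,\qquad L=9K,\qquad k=L^2K.
\]
A cluster of type $\tau$ has $Ls_\tau$ vertices. The colors are the vertices of $H$ and one more color, white. The graph $G$ has exactly one cluster of the hub type, which is entirely white. For every edge $e=\{u,v\}$ between $V_i$ and $V_j$, it has a cluster $C_e$ of type $\{i,j\}$. One vertex of $C_e$ has color $u$, one has color $v$, and the rest are white.

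For $\sigma<\tau$, let $\beta_{\sigma\tau}$ count the vertex pairs between a cluster of type $\sigma$ and a cluster of type $\tau$ that contain a non-white vertex. This number depends only on the types and is at most $2L(s_\sigma+s_\tau)\le4Ls_\sigma s_\tau$. Thus $\beta:=\sum_{\sigma<\tau}\beta_{\sigma\tau}\le4LK$. Put
\[
g=k-2\beta+2\ell\binom{\ell-1}{2}\qquad\text{and}\qquad d=d_E(G,G_c)-g.
\]
The budget depends only on $\ell$, and the construction takes $f(\ell)|V(H)|^{O(1)}$ time for a computable function $f$.

The \emph{gain} $d_E(G,G_c)-d_E(G',G_c)$ of a completion $G'$ is its cost minus twice the number of inserted edges with differently colored endpoints. We need cost at most $k$ and gain at least $g$.

Call a set $F\subseteq E(H)$ a \emph{selection} if it has exactly one edge between any two classes. Let $G_F$ arise from $G$ by merging the hub and all $C_e$, $e\in F$, into one cluster. Then $G_F$ has cost $k$ and gain
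\[
k-2\beta+2\sum_{v\in V(H)}\binom{\deg_F(v)}{2}.
\]
The degrees in each class sum to $\ell-1$. So each class contributes at most $\binom{\ell-1}2$ to the sum, with equality exactly if its $\ell-1$ edges share their endpoint in that class. Hence $G_F$ is a solution if and only if $F$ is the edge set of a clique of size $\ell$.

It remains to show that every solution $G'$ has the form $G_F$. Let $x_{\sigma\tau}$ count the unordered pairs of clusters of $G$, of types $\sigma\le\tau$, that lie in a common cluster of $G'$. The cost of $G'$ is $L^2\sum x_{\sigma\tau}s_\sigma s_\tau$. It is at most $k$ and at least the gain, which is at least $g\ge k-8LK>k-L^2$. So the cost equals $k$. Lemma~\ref{lem:sizes} gives $x_{\sigma\tau}=1$ for $\sigma<\tau$ and $x_{\tau\tau}=0$. As there is only one hub, it is merged with exactly one cluster of every other type. This exhausts the budget, so $G'=G_F$ for a selection $F$.
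\end{proof}

For the second half of Theorem~\ref{thm:nopk} we use \textsc{3-Partition}: can $3m$ given integers, each strictly between $B/4$ and $B/2$ and with total $mB$, be divided into $m$ groups of sum $B$? This is \textsf{NP}-hard with numbers in unary~\cite{GJ}.

\begin{lem}\label{lem:comp}
Given $T$ instances of \textsc{3-Partition} with the same $m\ge2$ and $B$, one can construct an instance of \DelE that is a yes-instance if and only if one of them is. Its budget $k\le2^{O(\log^4(mB))}$ does not depend on $T$, and the construction takes $(Tk)^{O(1)}$ time. The same holds for \ComE with $d$ in place of $k$.
\end{lem}
\begin{proof}
Put $r_1=h_1=2$. While $h_{j-1}<m$, put $r_j=\min\{h_{j-1}-1,\,m-h_{j-1}\}$ and $h_j=h_{j-1}+r_j$. This stops with $h_{t-1}=m$ for some $t=O(\log m)$. Define
\[
y_{ij}=r_ir_j\ \ (i<j<t),\quad y_{ii}=\binom{r_i}{2}\ \ (i<t),\quad y_{it}=r_i(m-1)B\ \ (i<t),\quad y_{tt}=\binom m2B^2.
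\]
Apply Lemma~\ref{lem:sizes} with $P=\sum y_{ij}=O(m^2B^2)$, and put $k=\sum y_{ij}s_is_j$.

The graph $G$ has one cluster for each instance, and each color lies within one cluster. A cluster consists of $m$ colors called \emph{bins} and $3m$ colors called \emph{items}. For each $i<t$ there are $r_i$ bins of type $i$, each of weight $1$. The items have type $t$, and their weights are the numbers of the instance. A color of type $i$ and weight $w$ has $ws_i$ vertices. Put $d=d_E(G,G_c)-k$.

We have $E(G_c)\subseteq E(G)$ and $k+d=d_E(G,G_c)$. So a cluster graph $G'$ meets both bounds exactly if $E(G_c)\subseteq E(G')\subseteq E(G)$ and its cost is $k$. In particular, the completion instance $(G_c,G,d,k)$ has the same solutions, and it suffices to treat deletion.

Such a graph $G'$ splits no color. Its cost is $\sum x_{ij}s_is_j$, where $x_{ij}$ sums the products of weights over all unordered pairs of colors, of types $i$ and $j$, that are together in $G$ and separated in $G'$. By Lemma~\ref{lem:sizes}, the cost is $k$ if and only if $x_{ij}=y_{ij}$ for all $i\le j$.

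($\Rightarrow$) Suppose that one of the instances is a yes-instance. Split its cluster into $m$ parts, each consisting of a bin and items of total weight $B$. Then $x_{ij}=y_{ij}$ for all $i\le j$.

($\Leftarrow$) Let $G'$ be a solution. Since $x_{11}=1$, exactly one cluster $Q$ of $G$ has its two bins of type $1$ separated. We show by induction on $j<t$ that the bins of types at most $j$ are pairwise separated in $Q$ and stay together in every other cluster of $G$.

Let $j\ge2$. Let $a$ count the bins of type $j$ in $Q$ that stay with a bin of smaller type. Let $b$ count the bins of type $j$ outside $Q$ that are separated from the bins of smaller types in their cluster. By induction,
\[
h_{j-1}r_j=\sum_{i<j}x_{ij}=h_{j-1}r_j-a+h_{j-1}b .
\]
As $a\le r_j<h_{j-1}$, we get $a=b=0$. Now only $Q$ contributes to $x_{jj}=\binom{r_j}2$, so its bins of type $j$ are pairwise separated. This completes the induction.

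Every item of $Q$ is therefore separated from at least $m-1$ bins of $Q$. This already accounts for all of $\sum_{i<t}x_{it}=(m-1)mB$. Hence every item of $Q$ stays with a bin, and no other cluster is split. Let $B_1,\dots,B_m$ be the total item weights at the bins of $Q$. Then $\sum B_i=mB$, and $x_{tt}=y_{tt}$ gives $\sum B_i^2=mB^2$. So all $B_i$ equal $B$.
\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:nopk}]
We repeat the argument of Fortnow and Santhanam~\cite{FS} with quasi-polynomial bounds. Fix $m$ and $B$. Lemma~\ref{lem:comp} followed by a polynomial kernel maps $T$-tuples of instances to strings of at most $q=2^{O(\log^4(mB))}$ bits. Take $T=q+1$, so that there are fewer than $2^T$ such strings.

For every nonempty set $Y$ of no-instances, some string is the image of at least $(|Y|/2)^T$ tuples in $Y^T$. This string is a no-instance, and at least half of $Y$ occurs in these tuples. Start with the set of all no-instances, of which there are at most $B^{3m}$, and repeatedly remove those that occur. We obtain $O(m\log B)$ strings such that an instance is a no-instance if and only if it occurs in a tuple mapped to one of them. A nondeterministic circuit of quasi-polynomial size can store these strings for all $m,B$ with $mB\le N$, guess the tuple, and compute its image. It thus decides the \textsf{coNP}-hard complement of unary \textsc{3-Partition}.
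\end{proof}

\section{Fixed-Parameter Tractability Results}\label{sec:fpt}

We begin with the combined parameter and then turn to $k$ and $d$ alone.

\subsection{Kernels for the Combined Parameter \texorpdfstring{\boldmath$(k+d)$}{(k+d)}}

\begin{thm}\label{thm:kernel}
The three variants with edge-based distance admit kernels with at most $4(k+d)$ vertices. The three variants with matching-based distance admit kernels with $\tilde O(k+d)$ vertices and edges.
\end{thm}

\subparagraph{Edge-based distance.}
Let $\Delta=E(G)\oplus E(G_c)$. For a color $D$, let $\delta(D)$ be the number of pairs in $\Delta$ that meet $D$, and let $U_D$ consist of the vertices of $D$ that lie in no such pair. Every vertex of $U_D$ has closed neighborhood $D$ in $G$. Call $D$ \emph{admissible} if the variant at hand permits editing all of these $\delta(D)$ pairs. The following rule is in the spirit of the cut-based rules of Cao and Chen~\cite{CC}.

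\begin{rrule}\label{rr:edge}
If $D$ is admissible and $|U_D|>\delta(D)$, then delete $D$ from both graphs and decrease $k$ by $\delta(D)$. Reject if $k$ becomes negative.
\end{rrule}

\begin{lem}\label{lem:edge}
Reduction Rule~\ref{rr:edge} is correct. A yes-instance to which it does not apply has at most $4(k+d)$ vertices.
\end{lem}
\begin{proof}
A solution of the reduced instance extends to the original one by adding $D$ as a cluster. For the converse it suffices to show that every solution $G'$ edits at least $\delta(D)$ pairs that meet $D$; then $G'-D$ solves the reduced instance. This is clear if $D$ is a cluster of $G'$. If $G'$ splits $U_D$, then it deletes at least $|U_D|-1\ge\delta(D)$ edges there. Otherwise $U_D$ lies in a cluster $C\neq D$, and for any $v\in C\oplus D$ all $|U_D|$ pairs between $v$ and $U_D$ are edited.

Now let $G'$ solve an instance to which the rule does not apply, and let $Z$ be the set of edited pairs outside $\Delta$. A pair in $\Delta$ counts towards exactly one of the two bounds, and a pair in $Z$ towards both. So $|\Delta|+2|Z|\le k+d$. At most $2|\Delta|$ vertices lie in no set $U_D$. The sets $U_D$ of admissible colors contain at most $\sum_D\delta(D)\le2|\Delta|$ vertices. An inadmissible color $D$ is not a cluster of $G'$, so each vertex of $U_D$ lies in a pair from $Z$. Altogether $n\le4|\Delta|+2|Z|\le4(k+d)$.
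\end{proof}

\subparagraph{Matching-based distance.}
Here we encode the instance as a short formula and then translate the formula back. Two vertices are \emph{twins} if they have the same color and the same closed neighborhood in $G$. The first of the next two rules is from~\cite{LMNN}.

\begin{rrule}\label{rr:same}
Delete every color that is a clique and a connected component of $G$.
\end{rrule}

\begin{rrule}\label{rr:twin}
If a twin class has more than $k+d+2$ vertices, then delete one of them.
\end{rrule}

\begin{lem}\label{lem:twins}
Both rules are correct. A yes-instance to which neither applies has at most $3(2k+d)$ twin classes.
\end{lem}
\begin{proof}
Deleting vertices preserves solutions. A color removed by Reduction Rule~\ref{rr:same} can be put back as a correctly labeled cluster at no cost. For Reduction Rule~\ref{rr:twin}, let $U$ be the rest of the class, and take a solution of the reduced instance. Since $|U|\ge k+2$, the set $U$ is not split. No edited pair meets $U$, as otherwise $|U|$ pairs would be edited. Since $|U|>d$, the cluster containing $U$ is labeled with the color of $U$. The deleted twin can join this cluster at no cost, and it is then correct.

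Given a solution, let $X$ consist of the vertices that are incorrect or lie in an edited pair. Then $|X|\le2k+d$. Consider a cluster $C\not\subseteq X$ of the solution, with label $D$. The vertices of $C\setminus X$ are twins. If neither $C$ nor $D$ met $X$, then $C=D$ and Reduction Rule~\ref{rr:same} would apply. Since labels are distinct, there are at most $2|X|$ such clusters, and hence at most $3|X|$ twin classes.
\end{proof}

\begin{lem}\label{lem:tosat}
Each variant with matching-based distance reduces in polynomial time to \textsc{3-SAT} with $\tilde O(k+d)$ clauses.
\end{lem}
\begin{proof}
Let $p=k+d+2$. By Lemma~\ref{lem:twins} we may assume that there are $O(p)$ twin classes, each of size at most $p$. Run the deterministic factor-$4$ approximation for \textsc{Cluster Editing}~\cite{CGW} to get a cluster graph $G_0$. Put $F=E(G)\oplus E(G_0)$, and reject if $|F|>4k$.

Divide $V$ into $O(p)$ \emph{blocks}: each endpoint of a pair in $F$ is a block, and the remaining vertices of each twin class form a block. A block is a clique of $G$ and lies in one color and in one cluster of $G_0$. Up to isomorphism, the instance is thus described by $k$, $d$, $F$, and the size, color, and $G_0$-cluster of every block. This takes $O(p\log p)$ bits.

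A \emph{piece} of a solution $G'$ is a nonempty intersection of a block with a cluster of $G'$. Cutting a block into $j+1$ pieces costs at least $j$, so there are $O(p)$ pieces. As a certificate, list for every piece its block, its cluster, its size, and a flag marking it as correct. A verifier checks that
\begin{enumerate}
\item the piece sizes in each block add up to the size of the block,
\item two flagged pieces lie in the same cluster if and only if they have the same color,
\item the unflagged pieces have total size at most $d$, and
\item the numbers of insertions and deletions respect the budget and the variant.
\end{enumerate}
The last check needs $|E(G)|$, $|E(G')|$, and $|E(G)\cap E(G')|$. We add the first number to the description. The second follows from the cluster sizes. For the third, sum $\binom{|C_0\cap C|}{2}$ over the nonempty intersections of clusters $C_0$ of $G_0$ with clusters $C$ of $G'$. Then, for each pair of $F$ inside a cluster of $G'$, subtract one if it is an edge of $G_0$ and add one otherwise.

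A certificate passing these checks exists exactly for yes-instances. The checks consist of a constant number of sorting and scanning passes over $O(p)$ records of $O(\log p)$ bits. With merge sort, a multitape Turing machine performs them in $\tilde O(p)$ steps. By a theorem of Cook~\cite{Cook}, acceptance within $T$ steps by a fixed nondeterministic multitape machine can be expressed, in polynomial time, by a 3-CNF formula with $O(T\log T)$ clauses.
\end{proof}

\begin{lem}\label{lem:fromsat}
\textsc{3-SAT} with $N$ clauses reduces in polynomial time to each variant with matching-based distance, such that both graphs have $O(N)$ vertices and edges and $k+d=O(N)$.
\end{lem}
\begin{proof}
Komusiewicz and Uhlmann~\cite{KU} reduce \textsc{3-SAT} to \textsc{Cluster Editing} and to \textsc{Cluster Deletion} with $O(N)$ vertices, edges, and budget. For editing and deletion it remains to let $G_c$ be edgeless and to put $d=n$.

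For completion, we may assume that every literal occurs at most twice and that clauses have at most three literals. (Use a new variable for each occurrence, and link the copies of a variable by a cycle of implications.) Every literal $\lambda$ has three colors $T_\lambda,P^1_\lambda,P^2_\lambda$. The clusters of $G$ are as follows.
\begin{itemize}
\item A variable $x$ has a cluster with two vertices of color $T_x$ and two of color $T_{\neg x}$.
\item For each $\lambda$ and $i\in\{1,2\}$, there is a \emph{connector} with two vertices, colored $T_\lambda$ and $P^i_\lambda$, and a \emph{resident} with two vertices of color $P^i_\lambda$.
\item A clause $c$ has a cluster with one vertex for each of its literals. The $i$th occurrence of $\lambda$ in the formula is colored $P^i_\lambda$.
\end{itemize}
All clusters and colors have at most four vertices. We ask for a perfect assignment of cost at most $k=12\nu+2\sum_c|c|$, where $\nu$ is the number of variables.

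($\Rightarrow$) Assign to each variable cluster the color $T_\lambda$ of its false literal $\lambda$. The connectors of a false literal $\lambda$ receive the colors $P^i_\lambda$, and those of a true literal $\lambda$ receive $T_\lambda$. Each clause receives the color of one of its true literals, and each resident its only color. The cost is $k$.

($\Leftarrow$) Call $\lambda$ false if its variable cluster receives $T_\lambda$, and true otherwise. Each clause $c$ pays $2|c|$ with a resident. Each connector of a false literal pays $4$ with its resident or $8$ with the variable cluster. The two connectors of a true literal pay at least $4$ in total, with each other or with a resident. These amounts already add up to at least $k$. So the connectors of each false literal $\lambda$ receive the colors $P^i_\lambda$, and no clause shares its color with a connector. Hence every clause contains a true literal.
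\end{proof}

Theorem~\ref{thm:kernel} follows from Lemmas~\ref{lem:edge}, \ref{lem:tosat}, and~\ref{lem:fromsat}.

For the matching-based distance, no kernel has $O((k+d)^{1-\varepsilon})$ vertices and edges unless $\mathsf P=\mathsf{NP}$. Indeed, apply Lemma~\ref{lem:fromsat}, then such a kernel, and then the encoding of Lemma~\ref{lem:tosat} with edgeless $G_0$ and single-vertex blocks. This shrinks a formula from $N$ to $\tilde O(N^{1-\varepsilon})$ clauses, and iterating it solves \textsc{3-SAT} in polynomial time.

\subsection{Fixed-Parameter Tractable Cases for Single Parameters}

\begin{thm}\label{thm:fpt}
\DelM and \ComM can be solved by randomized algorithms in $2^kn^{O(1)}$ time.
\end{thm}

\begin{thm}\label{thm:pkd}
\ComM admits a polynomial kernel with respect to $d$.
\end{thm}

Luo et al.\ solve their tractable cases by cutting the instance into independent parts and combining partial solutions with \textsc{Multi-Choice Knapsack}. In Theorem~\ref{thm:fpt} the parts are not independent, because they compete for labels or for clusters. We therefore add resources to the knapsack problem, and we describe the choices for each part by paths.

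\decprob{Disjoint Choice Knapsack (DCK)}
{A set $R$ of resources, integers $k$ and $W$, and disjoint acyclic directed multigraphs $H_1,\dots,H_g$, each with a designated source and sink. Every arc has a cost and a profit (nonnegative integers in unary) and carries at most one resource. On every source--sink path of cost $c$, at least one and at most $c+1$ arcs carry a resource.}
{Can one choose a source--sink path in each $H_i$ such that no resource is carried twice, the total cost is at most $k$, and the total profit is at least $W$?}

We solve DCK with the following lemma. Its proof can be viewed as a characteristic-two form of the change-of-variables formula for Berezin integrals~\cite{Ber}.

\begin{lem}\label{lem:coef}
Let $\F$ be a field of characteristic two with more than $2h$ elements. Let $F_1,\dots,F_h\in\F[x_1,\dots,x_{h+m}]$ have no constant terms and be given by division-free arithmetic circuits of total size $S$. Then the coefficient of $x_1\cdots x_{h+m}$ in $F_1\cdots F_h$ can be computed with $2^m(S+h+m)^{O(1)}$ field operations.
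\end{lem}
\begin{proof}
We work in $\mathcal R=\F[x_1,\dots,x_{h+m}]/(x_1^2,\dots,x_{h+m}^2)$, which does not affect the coefficient. In characteristic two, every element of $\mathcal R$ without a constant term has square zero, and permanents equal determinants.

\emph{Step 1: normalizing the linear parts.}
Replace each $F_i$ by $F_i+\varepsilon x_i$. On the variables $x_1,\dots,x_h$, the determinant of the linear parts is a monic polynomial of degree $h$ in $\varepsilon$. So the linear parts are independent for at least $h+1$ of any $2h+1$ values of $\varepsilon$. The desired coefficient has degree at most $h$ in $\varepsilon$, and its value at $\varepsilon=0$ follows by interpolation. We may thus assume that the linear parts are independent.

A linear substitution $x\mapsto Mx$ is well defined on $\mathcal R$, preserves degrees, and multiplies $x_1\cdots x_{h+m}$ by $\operatorname{per}M=\det M$. Choosing a suitable invertible $M$, and dividing by $\det M$ at the end, we may assume that
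\[
F_i=x_i+Q_i\qquad(1\le i\le h),
\]
where all monomials of $Q_i$ have degree at least two.

\emph{Step 2: finding a common zero.}
From now on write $x=(x_1,\dots,x_h)$ and $\theta_j=x_{h+j}$. Let $\Lambda=\F[\theta_1,\dots,\theta_m]/(\theta_1^2,\dots,\theta_m^2)$, and let $I$ be its ideal generated by the $\theta_j$. Then $I^{m+1}=0$. Put $Q=(Q_1,\dots,Q_h)$, and define vectors with entries in $I$ by
\[
a^{(0)}=0,\qquad a^{(j+1)}=Q(a^{(j)},\theta).
\]
If two vectors with entries in $I$ agree modulo $I^j$, then their images under $Q(\cdot,\theta)$ agree modulo $I^{j+1}$, because all monomials have degree at least two. By induction, $a^{(j+1)}\equiv a^{(j)}$ modulo $I^{j+1}$. So $a:=a^{(m)}$ satisfies $a=Q(a,\theta)$, that is, $F_i(a,\theta)=0$ for all $i$.

\emph{Step 3: shifting to the zero.}
View the elements of $\mathcal R$ as multilinear polynomials in $x$ over $\Lambda$. The substitution $x\mapsto x+a$ is well defined on $\mathcal R$, since $(x_i+a_i)^2=0$. It leaves the coefficient of $x_1\cdots x_h$ in any multilinear polynomial unchanged. By Step~2,
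\[
F_i(x+a,\theta)=\sum_{j=1}^hJ_{ij}x_j+(\text{terms of degree at least two in }x),
\qquad J_{ij}=\frac{\partial F_i}{\partial x_j}(a,\theta).
\]
In the product of these $h$ factors, only the linear terms contribute to $x_1\cdots x_h$. Its coefficient is therefore $\operatorname{per}J=\det J\in\Lambda$. We output the coefficient of $\theta_1\cdots\theta_m$ in $\det J$.

\emph{Running time.}
The product rule gives circuits of polynomial size for the partial derivatives. So $a$ and $J$ take polynomially many operations in $\Lambda$. Modulo $I$, the matrix $J$ is the identity. Gaussian elimination thus meets only pivots in $1+I$, each of which is its own inverse, and computes $\det J$ with $O(h^3)$ operations. A multiplication in $\Lambda$ is a subset convolution on $m$ elements, which takes $O(2^m(m+1)^2)$ field operations~\cite{BHKK}.
\end{proof}

\begin{lem}\label{lem:dck}
DCK can be solved by a randomized algorithm in time $2^k$ times a polynomial in the input size.
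\end{lem}
\begin{proof}
Introduce variables $x_r$ for the resources, $y_\alpha$ for the arcs, and $u,v$. An arc $\alpha$ with cost $c$ and profit $w$ gets the monomial $y_\alpha u^cv^w$, multiplied by $x_r$ if it carries $r$. Let $F_i$ be the sum, over all source--sink paths of $H_i$, of the product of the monomials along the path. A topological order yields a circuit of polynomial size for $F_i$. Every monomial of $F_i$ contains some $x_r$.

A solution uses $g+m$ resources for some $0\le m\le\min\{k,|R|-g\}$. For each such $m$, let $\Phi_m(y,u,v)$ be the coefficient of $\prod_{r\in R}x_r$ in
\[
F_1\cdots F_g\cdot\prod_{j=1}^{|R|-g-m}\ \sum_{r\in R}y_{j,r}x_r,
\]
where the $y_{j,r}$ are new variables. A term of $\Phi_m$ corresponds to a choice of paths carrying $g+m$ resources, none of them twice, together with an ordering of the unused resources. The $y$-variables of the term determine both, so no terms cancel. Hence the answer is yes if and only if, for some $m$, some $c\le k$, and some $w\ge W$, the coefficient of $u^cv^w$ in $\Phi_m$ is a nonzero polynomial in $y$.

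All degrees are polynomially bounded. Take a field of characteristic two and polynomial size with more than $2\max\{|R|,\deg\Phi_m\}$ elements, and substitute independent uniformly random elements for the $y$-variables. By the Schwartz--Zippel lemma (see~\cite{Book}), a nonzero coefficient stays nonzero with probability at least $1/2$. The displayed product has $|R|-m$ factors in the $|R|$ variables $x_r$. So Lemma~\ref{lem:coef} evaluates $\Phi_m$ at any point $(u,v)$ in time $2^m$ times a polynomial. Interpolation in $u$ and $v$ gives all coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
We construct DCK instances of polynomial size with $W=n-d$.

\emph{Completion.}
The resources are the clusters $C_1,\dots,C_q$ of $G$ and one private resource for each color. For every color $D$, build a digraph with nodes $(j,s)$ for $0\le j\le q$ and $0\le s\le n$, with source $(0,0)$ and an additional sink. Its arcs are as follows.
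\begin{itemize}
\item An arc from $(j-1,s)$ to $(j,s)$ has zero cost and profit and no resource.
\item If $C_j$ meets $D$ and $s+|C_j|\le n$, then an arc from $(j-1,s)$ to $(j,s+|C_j|)$ has cost $s|C_j|$, profit $|C_j\cap D|$, and resource $C_j$.
\item An arc from $(q,s)$ to the sink has zero cost and profit. It carries the private resource of $D$ if $s=0$, and no resource otherwise.
\end{itemize}
Every source--sink path carries a resource, and each resource after the first comes with a positive cost. A path specifies the set of clusters that receive $D$. So choices of paths without a repeated resource correspond to assignments, with the same cost and with profit equal to the value. Observation~\ref{obs:assign} and Lemma~\ref{lem:dck} finish this case.

\emph{Deletion, when $G$ is a cluster graph.}
The resources are the colors and, for each cluster of $G$, a private dummy color without vertices. For every cluster $C$, build a digraph with nodes $0,\dots,|C|$, source $0$, and sink $|C|$. For all $s<s'$ and every color $D$, including the dummy color of $C$, add an arc from $s$ to $s'$ with resource $D$, cost $s(s'-s)$, and profit $\min\{s'-s,|C\cap D|\}$. This arc stands for a part of $C$ with $s'-s$ vertices and label $D$. All arcs of a source--sink path except the first have positive cost. The cost of the path is the number of edges between its parts.

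Given a solution, we may merge the unlabeled parts of each cluster $C$ into a labeled part of $C$. If $C$ has no labeled part, we keep $C$ whole and give it its dummy color. This does not raise the cost or lose a correct vertex. Listing the parts of each cluster in any order gives a solution of the DCK instance.

Conversely, take a solution of the DCK instance. Into the part of each chosen arc put $\min\{s'-s,|C\cap D|\}$ vertices of $C\cap D$. This is possible because the colors on a path are distinct. Fill up the parts with the remaining vertices of $C$, and drop the dummy labels. The result has cost at most $k$ and at least $n-d$ correct vertices.

\emph{Deletion in general.}
While $G$ has an induced path on three vertices, branch on which of its two edges is deleted and decrease the budget by one. Discard a branch if such a path remains when its budget is zero. This binary search tree has depth at most $k$. A remaining leaf at depth $j$ is a cluster graph with budget $k-j$, and we solve it in $2^{k-j}n^{O(1)}$ time. The sum of $2^{-j}$ over the leaves of a binary tree is at most one, so the total time is $2^kn^{O(1)}$. We accept if some leaf is accepted.
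\end{proof}

\textsc{Exact Matching} asks for a perfect matching with exactly $r$ red edges in a graph with red and blue edges. It has a randomized polynomial-time algorithm~\cite{MVV} that resisted derandomization for decades; a recent preprint~\cite{Du} announces a deterministic algorithm for bipartite graphs. A deterministic version of Theorem~\ref{thm:fpt} would have to include a fixed-parameter algorithm for the bipartite case. Our reduction resembles the link between exact and top-$k$ matchings~\cite{EW}.

\begin{obs}\label{obs:em}
Bipartite \textsc{Exact Matching} reduces in polynomial time to \ComM with $k=10r$.
\end{obs}
\begin{proof}
Assume that the sides $A$ and $B$ have equal size and that no vertex is isolated. Replace each red edge $e=\{a,b\}$, $a\in A$, by a path $a,p_e,c_e,q_e,c'_e,b$. We now seek a perfect matching with exactly $r$ edges of the form $\{c_e,q_e\}$.

The vertices of $B$ and all $p_e,q_e$ become colors. The other vertices, which are equally many, become \emph{main} clusters. Cluster $c_e$ has three vertices of color $p_e$ and two of color $q_e$. Every other main cluster has $k+3$ vertices of each adjacent color. For each red edge $e$, add a \emph{bonus} cluster with two vertices of color $q_e$. Let $W_0$ be the sum of $\max_D|C\cap D|$ over the main clusters $C$. We ask for value at least $W_0+r$.

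Within the budget, only $c_e$ and its bonus cluster can share a color, at cost $10$. Suppose that $z$ main clusters are unassigned and that $\rho$ clusters $c_e$ receive $q_e$. Then exactly $z$ colors have no main cluster, so at most $z+\min\{\rho,r\}$ bonus clusters are assigned. The value is at most
\[
W_0-3z-\rho+2z+2\min\{\rho,r\}=W_0+r-z-|\rho-r|.
\]
Thus value $W_0+r$ forces $z=0$ and $\rho=r$, which gives the desired matching. Conversely, such a matching together with its $r$ bonus clusters attains this value at cost $k$.
\end{proof}

Finally, we turn to the parameter $d$. We use the familiar device of solving the instance outright when its numbers are too long to be stored (cf.~\cite{HN}).

\begin{proof}[Proof of Theorem~\ref{thm:pkd}]
Call a cluster of $G$ \emph{pure} if it lies within one color, and \emph{mixed} otherwise. A cluster $C$ that meets $c(C)$ colors contains at least $c(C)-1$ incorrect vertices in any solution. So we reject unless $\sum_C(c(C)-1)\le d$. Then there are at most $2d$ nonempty intersections of a mixed cluster with a color. Call the colors involved \emph{active}.

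For a color $D$, let $n_D$ be the total size of its pure clusters. For $0\le x\le d$, let $f_D(x)$ be the least cost of merging into one cluster a family of these clusters with total size exactly $n_D-x$, or $\infty$ if there is no such family. The cost of a family is $\frac12\bigl((n_D-x)^2-\sum|C|^2\bigr)$, so the knapsack dynamic program computes $f_D$ in polynomial time. A second dynamic program computes, for $0\le x\le d$, the minimum $f(x)$ of $\sum f_D(x_D)$ over the inactive colors subject to $\sum x_D=x$.

For an assignment $\varphi$ of the mixed clusters, let $\operatorname{loss}(\varphi)$ be their total size minus the value of $\varphi$. Let $s_D(\varphi)$ be the total size of those that receive $D$. By Observation~\ref{obs:assign}, we have a yes-instance if and only if there are $\varphi$, $x$, and numbers $x_D$ for the active colors such that
\begin{align*}
\operatorname{loss}(\varphi)+x+\sum_Dx_D&\le d,\\
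\operatorname{cost}(\varphi)+f(x)+\sum_D\bigl(f_D(x_D)+(n_D-x_D)s_D(\varphi)\bigr)&\le k.
\end{align*}
A mixed cluster $C$ has $c(C)+1\le3^{c(C)-1}$ options, so there are at most $3^d$ choices for $\varphi$. For each of them, a dynamic program finds the best $x$ and $x_D$ in polynomial time. If $n\ge2^d$, this solves the instance in polynomial time.

Otherwise $\log n<d$. The system above is then specified by $O(d^2)$ numbers of $O(d)$ bits each. Deciding such a system, with numbers in binary, is in \textsf{NP}. Since \ComM is \textsf{NP}-hard, we can transform the system in polynomial time into an equivalent instance of size $d^{O(1)}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Together with~\cite{LMNN}, our results classify the six variants of \DCE for the parameters $k$, $d$, and $k+d$, both for randomized fixed-parameter tractability and for polynomial kernels. For the budget $k$, the choice of distance matters only for completion. There the edge-based distance is the hard one, although it is the matching-based distance that depends on a global optimum.

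The main remaining question is whether Theorem~\ref{thm:fpt} can be derandomized. We also do not know whether the matching-based variants have kernels with $O(k+d)$ vertices, or whether the second half of Theorem~\ref{thm:nopk} already follows from $\mathsf{coNP}\not\subseteq\mathsf{NP/poly}$. Lastly, our matching-based kernels pass through generic reductions, and direct data reduction rules with similar guarantees would be more useful in practice.

\end{document}
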